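# Coboundary expansion is equivalent to testability by any tester, classical or quantum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufman and Lubotzky proved that a complex is a coboundary expander if and only if one particular algorithm, the cocycle tester, tests its coboundaries. We extend the equivalence to all testers, including adaptive two-sided quantum testers. A $q$-query one-sided quantum tester of soundness $\sigma$ yields a weighted set of cells, each with at most $2q$ faces, whose coboundary expansion is at least $\sigma/(2q)$. For two-sided testers the bound is $\sigma/(8q)$. The proof applies to every linear code, and shows that the quantum speedup in testing a linear property is at most quadratic. We also determine the optimal quantum query complexity up to an absolute constant, and prove a version for non-abelian coefficients.

## 1. Introduction

Let $X$ be a finite simplicial complex. Write $X(i)$ for its $i$-cells, and $C^i,B^i,Z_i,B_i$ for its reduced cochains, coboundaries, cycles and boundaries over $\mathbb F_2$. Recall that $(B^i)^\perp=Z_i$. Assume $B^i\ne C^i$.

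Let $\|\cdot\|$ denote normalized Hamming weight on cochains, and let $d(f)$ be the normalized distance from $f$ to $B^i$. For $i<\dim X$, the coboundary expansion is
$$\epsilon_i(X)=\min_{f\notin B^i}\frac{\|\delta f\|}{d(f)}.$$

Suppose an algorithm queries $f$ and rejects with probability $p(f)$. It is a *tester of soundness $\sigma$* if, for some $\theta$, we have $p\le\theta$ on $B^i$ and $p(f)\ge\theta+\sigma d(f)$ off $B^i$. It is *one-sided* if $\theta=0$.

### 1.1 Previous results

The main theorem of Kaufman and Lubotzky [KL] says that $\epsilon_i(X)$ is the soundness of the *cocycle tester*, which evaluates $\delta f$ on a random $(i+1)$-cell. It has been extended to weighted complexes [LMM], to non-abelian coefficients and coverings [DM, CL], and to sheaves [FK]. Each of these equivalences concerns a prescribed tester.

Arbitrary *classical* testers are handled by a theorem of Ben-Sasson, Harsha and Raskhodnikova [BHR]. Any $q$-query tester for a linear code can be replaced by one that verifies the parity checks supported on a random set of $q$ coordinates.

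For *quantum* testers, the closest results I know are these.

- The polynomial method shows that a $q$-query tester requires at least one nonzero parity check of weight at most $2q$ ([BFNR]; see [MdW]). This gives no bound on expansion.
- Aaronson's theorem on quantum certificate complexity [A] limits the speedup to quadratic when there is a single yes-instance. The general simulations in [ABD] lose factors that grow with the number of admissible inputs.
- For nonlinear properties no size-independent simulation exists. Some have constant-query quantum testers but no constant-query classical testers [BFNR, AA].

### 1.2 New results

The space $B^i$ depends only on the $i$-skeleton of $X$. A tester-independent equivalence must therefore allow the $(i+1)$-cells to be chosen.

An *$m$-completion* is a probability distribution $\mu$ on the $i$-cycles with at most $m$ cells. We regard each cycle $z$ as the boundary of an abstract $(i+1)$-cell of weight $\mu(z)$. Put
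$$\|\delta f\|_\mu=\mu\{z:\langle f,z\rangle=1\},\qquad 
\epsilon_i^{(m)}(X)=\max_\mu\min_{f\notin B^i}\frac{\|\delta f\|_\mu}{d(f)}.$$
The $(i+1)$-cells of $X$ form one completion, so $\epsilon_i(X)\le\epsilon_i^{(i+2)}(X)$.

**Theorem 1.** Consider a quantum algorithm making $q\ge1$ queries. Let $\bar p(f)$ be its average rejection probability on $f+B^i$. There are $2q$-completions $\mu,\nu$ such that, for every $f$,
$$\sqrt{\bar p(f)}\le\sqrt{\bar p(0)}+\sqrt{2q\,\|\delta f\|_\mu},\tag{A}$$
$$|\bar p(f)-\bar p(0)|\le 8q\,\|\delta f\|_\nu.\tag{B}$$
Consequently, the best soundness $\sigma_q$ of a one-sided $q$-query quantum tester satisfies
$$\epsilon_i^{(2q)}(X)\le\sigma_q\le 2q\,\epsilon_i^{(2q)}(X).$$
Every two-sided $q$-query quantum tester has soundness at most $8q\,\epsilon_i^{(2q)}(X)$.

No assumption on degrees, links or symmetry is needed. In (A), both the cell size $2q$ and the factor $2q$ are optimal (Section 6).

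When small cycles have small fillings, we obtain expansion of $X$ itself. Call $X$ *$\rho$-homogeneous* if every orbit of $\operatorname{Aut}X$ on $X(i+1)$ has at least $\rho|X(i+1)|$ elements.

**Corollary 2.** Let $i<\dim X$ and $F\geq1$. Suppose every $i$-cycle with at most $2q$ cells bounds a chain with at most $F$ cells. If $B^i$ has any $q$-query quantum tester of soundness $\sigma$, then some weighting of $X(i+1)$ has expansion at least $\sigma/(8qF)$. If $X$ is also $\rho$-homogeneous, then
$$\epsilon_i(X)\ge\frac{\rho\sigma}{8qF}.$$

Next fix $0<\gamma\le\max_f d(f)$. Let $Q_\gamma$ be the number of quantum queries needed to distinguish $f\in B^i$ from $d(f)\ge\gamma$ with error at most $1/3$. Let $R_\gamma$ be the corresponding number for classical, nonadaptive, one-sided algorithms.

For a probability distribution $w$ on $B_{i-1}\times X(i)$, define
$$\operatorname{cap}_w(f)=\min_{\substack{\phi:B_{i-1}\to\mathbb R\\ \phi(0)=1}}\ \sum_{s,j}w(s,j)\bigl(\phi(s+\partial j)-(-1)^{f(j)}\phi(s)\bigr)^2,$$
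and put $\kappa_\gamma=\sup_w\min_{d(f)\ge\gamma}\operatorname{cap}_w(f)$.

**Theorem 3.**

(a) $R_\gamma\le80\,Q_\gamma^2$. The exponent is optimal.

(b) $\dfrac1{5\sqrt{\kappa_\gamma}}\le Q_\gamma\le\left\lceil\dfrac5{\sqrt{\kappa_\gamma}}\right\rceil$.

(c) Suppose $X$ is $\rho$-homogeneous and every $i$-cycle with $m$ cells bounds a chain with at most $\beta m$ cells. Put $h=\min_{d(f)\ge\gamma}\|\delta f\|$. Then
$$\sqrt{\frac{\rho}{72\beta h}}\le Q_\gamma\le O\!\left(\frac{i+2}{\sqrt h}\right).$$

For fixed $i,\rho,\beta$, part (c) says that the cocycle tester with amplitude amplification is optimal among all quantum testers, up to a constant factor.

We prove (A), (B) and Theorem 3(a) for every subgroup of a product of finite abelian groups. They therefore also cover cocycle spaces, sheaves of finite abelian groups, and all linear codes over finite fields. We prove Theorem 3(b) for every binary linear code. Section 7 treats non-abelian coefficients.

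The proofs use the hybrid argument [BBBV] and Fourier purification of the input, as in [Z]. The main new idea is to attach a classical Markov chain to the quantum algorithm. The errors in the hybrid argument then become conditional variances, and their sum telescopes.

## 2. The Markov chain of a quantum algorithm

### 2.1 Setting

Let $A=A_1\times\dots\times A_n$ be a product of finite abelian groups, and let $C\le A$. We write characters multiplicatively.

The *weight* of a character of $A$ is its number of nontrivial components. A character is *elementary* if its weight is at most one. It is a *check* if it is trivial on $C$. For a distribution $\mu$ on checks, put
$$\eta_\mu(x)=\Pr_{z\sim\mu}[z(x)\ne1].$$
When $C=B^i$, checks are $i$-cycles and $\eta_\mu(f)=\|\delta f\|_\mu$.

A quantum query to $x\in A$ is the map $|j,b\rangle\mapsto|j,b+x_j\rangle$, possibly controlled or inverted. In the Fourier basis it is diagonal, and each diagonal entry is an elementary character evaluated at $x$.

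A query followed by a fixed unitary is therefore a *step*, meaning an operator
$$W(x)=\sum_{\alpha\text{ elementary}}\alpha(x)K_\alpha,\qquad K_\alpha=UP_\alpha.$$
Here $U$ is unitary on a finite-dimensional space $\mathcal H$, and the $P_\alpha$ are mutually orthogonal projections with sum $I$. The $K_\alpha$ have orthogonal ranges, and $\sum K_\alpha^*K_\alpha=\sum K_\alpha K_\alpha^*=I$. The adjoint of a step is a step, since $K_\alpha^*=U^*(UP_\alpha U^*)$.

A *circuit* consists of a unit vector $\psi_0$ and steps $W_1,\dots,W_N$. Write $\psi_t(x)=W_t(x)\cdots W_1(x)\psi_0$. After measurements are deferred, every $q$-query algorithm has rejection probability $p(x)=\|\Pi\psi_q(x)\|^2$ for some circuit and some projection $\Pi$. This includes adaptive and randomized algorithms. Put $\bar p(x)=\mathbb E_{c\in C}\,p(x+c)$.

### 2.2 Fourier transform on a coset

For $s$ in the dual group $\widehat C$, define
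$$a_t^x(s)=\mathbb E_{c\in C}\,\overline{s(c)}\,\psi_t(x+c).$$
By Parseval, $a_t^x$ is a unit vector in $\ell^2(\widehat C;\mathcal H)$, and $\bar p(x)=\|\Pi a_q^x\|^2$. The initial vector $a_0=a_0^x$ equals $\psi_0$ at the trivial character $1$ and vanishes elsewhere.

Write $s\alpha$ for $s\cdot(\alpha|_C)$. Then $a_t^x=\mathcal W_t^xa_{t-1}^x$, where
$$(\mathcal W_t^xa)(s)=\sum_\alpha\alpha(x)K_{t,\alpha}\,a(s\bar\alpha).\tag{1}$$
The operator $\mathcal W_t^x$ is unitary, because it is the Fourier conjugate of $\bigoplus_{c\in C}W_t(x+c)$.

### 2.3 The chain

The chain depends on $C$ and the circuit, but not on the input. Start at $S_0=1$. Given the past, with $S_{t-1}=s$, choose $\alpha_t=\alpha$ with probability
$$\frac{\|K_{t,\alpha}a^0_{t-1}(s)\|^2}{\|a^0_{t-1}(s)\|^2},$$
and put $S_t=S_{t-1}\alpha_t$. The summands in (1) are orthogonal, so induction gives
$$\Pr[S_t=s]=\|a_t^0(s)\|^2,\qquad 
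\Pr[S_{t-1}=s,\ \alpha_t=\alpha]=\|K_{t,\alpha}a^0_{t-1}(s)\|^2.\tag{2}$$
In particular, the chain never meets a zero denominator.

**Lemma 4.** Fix $x$ and functions $\phi_t:\widehat C\to\mathbb C$ with $\phi_0(1)=1$. Put
$$\tilde a_t(s)=\phi_t(s)a_t^0(s),\qquad r_t=\mathcal W_t^x\tilde a_{t-1}-\tilde a_t.$$
Then
$$a_t^x-\tilde a_t=\sum_{u=1}^t\mathcal W_t^x\cdots\mathcal W_{u+1}^x\,r_u,\tag{3}$$
$$\|r_t(s)\|^2=\mathbb E\Bigl[\mathbf 1_{S_t=s}\,\bigl|\alpha_t(x)\phi_{t-1}(S_{t-1})-\phi_t(S_t)\bigr|^2\Bigr].\tag{4}$$
For a $q$-query algorithm, if $|\phi_q|\le1$, then
$$\sqrt{\bar p(x)}\le\sqrt{\bar p(0)}+\Bigl(q\sum_{t=1}^q\|r_t\|^2\Bigr)^{1/2}.\tag{5}$$

*Proof.* Since $\tilde a_0=a_0$, the sum in (3) telescopes. By (1),
$$r_t(s)=\sum_\alpha\bigl(\alpha(x)\phi_{t-1}(s\bar\alpha)-\phi_t(s)\bigr)K_{t,\alpha}a^0_{t-1}(s\bar\alpha).$$
Orthogonality and (2) give (4). Finally, (3) gives $\|\Pi a_q^x\|\le\|\Pi\tilde a_q\|+\sum_t\|r_t\|$. We have $\|\Pi\tilde a_q\|\le\|\Pi a_q^0\|$, so Cauchy–Schwarz gives (5). ∎

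Let $Y_t=\alpha_1\cdots\alpha_t$. This random character has weight at most $t$ and restricts to $S_t$ on $C$. Define
$$\Phi_t(s)=\mathbb E[Y_t(x)\mid S_t=s],\qquad m_t=|\Phi_t(S_t)|^2,$$
with $\Phi_t(s)=0$ if $\Pr[S_t=s]=0$. Thus $|\Phi_t|\le1$ and $m_0=1$.

**Lemma 5.** With $\phi_t=\Phi_t$,
$$\|r_t(s)\|^2=\mathbb E\bigl[\mathbf 1_{S_t=s}(m_{t-1}-m_t)\bigr].$$

*Proof.* Given $S_{t-1}$, the character $\alpha_t$ is independent of $Y_{t-1}$. Hence
$$M:=\alpha_t(x)\Phi_{t-1}(S_{t-1})=\mathbb E[Y_t(x)\mid S_{t-1},\alpha_t].$$
Since $S_t$ is a function of $(S_{t-1},\alpha_t)$, we get $\mathbb E[M\mid S_t]=\Phi_t(S_t)$. Also $|M|^2=m_{t-1}$. Apply the formula for conditional variance to (4). ∎

## 3. Proof of Theorem 1

Throughout this section, $\phi_t=\Phi_t$.

### 3.1 Inequality (A)

Sample $S_q$. Conditionally on it, take two independent copies $Y,Y'$ of $Y_q$. Then $z=Y\overline{Y'}$ is a check of weight at most $2q$. Its law $\mu$ does not depend on $x$, and $\mathbb E z(x)=\mathbb E m_q$. By Lemma 5,
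$$\sum_{t=1}^q\|r_t\|^2=1-\mathbb E m_q=\mathbb E[1-\operatorname{Re}z(x)]\le2\eta_\mu(x).$$
Now (5) gives (A).

### 3.2 A truncated error bound

For $s\in\widehat C$, choose an extension $s^\#$ of $s$ to $A$ of least weight, and call that weight $\ell(s)$. For elementary $\alpha$ we have $|\ell(s\alpha)-\ell(s)|\le1$. Thus $a_t^x$, $\tilde a_t$ and $r_t$ are supported on $\{\ell\le t\}$.

For a circuit of length $N$, let $J_t$ be the projection onto the coordinates with $\ell(s)\le N-t$.

**Lemma 6.** For every circuit of length $N$ there is a distribution $\lambda$ on checks of weight at most $N$ such that, for all $x$ and $0\le t\le N$,
$$\|J_t(a_t^x-\tilde a_t)\|\le\sum_{u=1}^N\|J_ur_u\|\le\sqrt{4N\eta_\lambda(x)}.$$

*Proof.* Each step changes $\ell$ by at most one, so
$$J_t\mathcal W_t^x\cdots\mathcal W_{u+1}^x=J_t\mathcal W_t^x\cdots\mathcal W_{u+1}^xJ_u.$$
Together with (3), this gives the first inequality.

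The sequence $t+\ell(S_t)$ is nondecreasing and starts at $0$. Let $\tau$ be the last $t\le N$ at which it is at most $N$. By Lemma 5,
$$\sum_u\|J_ur_u\|^2=\mathbb E\sum_{u=1}^{\tau}(m_{u-1}-m_u)=\mathbb E[1-m_\tau].$$

Let $\lambda$ be the law of $z=Y_\tau\overline{S_\tau^\#}$. This is a check of weight at most $\tau+\ell(S_\tau)\le N$.

The event $\tau=t$ is determined by $S_t,\dots,S_N$. By the Markov property, it is independent of $Y_t$ given $S_t$. Hence
$$\mathbb E[z(x)\mid\tau,S_\tau]=\Phi_\tau(S_\tau)\,\overline{S_\tau^\#(x)}.$$
For complex numbers $\Phi,\omega$ with $|\omega|=1$, we have $1-|\Phi|^2\le2(1-\operatorname{Re}(\Phi\omega))$. Therefore
$$\mathbb E[1-m_\tau]\le2\,\mathbb E[1-\operatorname{Re}z(x)]\le4\eta_\lambda(x).$$
Cauchy–Schwarz gives the second inequality. ∎

### 3.3 Inequality (B)

Run the algorithm, apply $I-2\Pi$, and run the algorithm backwards. This is a circuit $W_1,\dots,W_N$ of length $N=2q$. Let $a_t^x,\tilde a_t,r_t$ now refer to this circuit. With inner products conjugate-linear in the first variable,
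$$g(x):=\langle a_0,a_N^x\rangle=1-2\bar p(x).$$

Consider also the reversed circuit $W_N^*,\dots,W_1^*$ with initial vector $\psi_0$. Its transformed state after $N-t$ steps is
$$b_t^x=(\mathcal W_{t+1}^x)^*\cdots(\mathcal W_N^x)^*a_0.$$
Its own Markov chain gives functions $\Phi'_u$ and approximations $\tilde b_t=\Phi'_{N-t}\,b_t^0$. Note that $\tilde b_N=a_0$.

By (3),
$$g(x)=\langle\tilde b_N,\tilde a_N\rangle+\sum_{t=1}^N\langle b_t^x,r_t\rangle=L(x)+\Delta(x),$$
where
$$L(x)=\sum_{t=1}^N\langle\tilde b_t,\mathcal W_t^x\tilde a_{t-1}\rangle-\sum_{t=1}^{N-1}\langle\tilde b_t,\tilde a_t\rangle,\qquad 
\Delta(x)=\sum_{t=1}^N\langle b_t^x-\tilde b_t,r_t\rangle.$$
At $x=0$ all the $r_t$ vanish, so $g(0)=L(0)$.

*The main term.* Expand
$$\langle\tilde b_t,\mathcal W_t^x\tilde a_{t-1}\rangle
=\sum_{s,\alpha}\bigl\langle b_t^0(s),K_{t,\alpha}a^0_{t-1}(s\bar\alpha)\bigr\rangle\;
\overline{\Phi'_{N-t}(s)}\,\alpha(x)\,\Phi_{t-1}(s\bar\alpha).$$
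The inner products on the right do not depend on $x$. By Cauchy–Schwarz, their absolute values sum to at most
$$\sum_{s,\alpha}\|K_{t,\alpha}^*b_t^0(s)\|\,\|P_{t,\alpha}a^0_{t-1}(s\bar\alpha)\|\le1.$$

Whenever such an inner product is nonzero, the factor following it equals $\mathbb E z(x)$ for $z=\overline{Y'}\alpha Y$. Here $Y'$ and $Y$ are independent. They are drawn from the two chains at times $N-t$ and $t-1$, conditioned to restrict to $s$ and $s\bar\alpha$ respectively. So $z$ is a check of weight at most $N$.

The same argument applies to $\langle\tilde b_t,\tilde a_t\rangle$, with coefficients $\langle b_t^0(s),a_t^0(s)\rangle$. Consequently
$$L(x)=\sum_z c_z\,z(x),\qquad \sum_z|c_z|\le2N,$$
where $z$ ranges over checks of weight at most $N$ and the $c_z$ do not depend on $x$. Choose a distribution $\nu_1$ on these checks with $\nu_1(z)\ge|c_z|/(2N)$. Then
$$|L(x)-L(0)|\le4N\eta_{\nu_1}(x).$$

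*The error term.* The vector $b_t^x-\tilde b_t$ is supported on $\{\ell\le N-t\}$, and $r_t$ is supported on $\{\ell\le t\}$. Hence
$$|\Delta(x)|\le\sum_t\|J_{N-t}(b_t^x-\tilde b_t)\|\,\|J_tr_t\|.$$
Apply Lemma 6 to the reversed and forward circuits, obtaining distributions $\nu_2$ and $\nu_3$. This gives
$$|\Delta(x)|\le4N\sqrt{\eta_{\nu_2}(x)\eta_{\nu_3}(x)}\le2N\bigl(\eta_{\nu_2}(x)+\eta_{\nu_3}(x)\bigr).$$

Put $\nu=\frac12\nu_1+\frac14\nu_2+\frac14\nu_3$. Then $|g(x)-g(0)|\le8N\eta_\nu(x)$. Since $g=1-2\bar p$ and $N=2q$, this is (B).

### 3.4 Soundness

The function $d$ is constant on cosets of $B^i$. A tester of soundness $\sigma$ therefore satisfies $\bar p(f)-\bar p(0)\ge\sigma d(f)$, and $\bar p(0)=0$ if it is one-sided. The two upper bounds follow from (A) and (B).

For the lower bound, sample $z$ from an optimal $2q$-completion and reject if $\langle f,z\rangle=1$. Deutsch's algorithm computes the parity of two bits exactly with one query, so $q$ queries suffice. ∎

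## 4. Expansion of the given complex

**Lemma 7.** Let $\mu$ be a completion whose cycles all bound chains with at most $F$ cells, where $F\ge1$. Suppose $\|\delta f\|_\mu\ge\zeta(d(f))$ for all $f$ and some function $\zeta$. Then some distribution $w$ on $X(i+1)$ satisfies
$$w(\operatorname{supp}\delta f)\ge\zeta(d(f))/F\quad\text{for all }f.$$
If $X$ is $\rho$-homogeneous, then also $\|\delta f\|\ge\rho\,\zeta(d(f))/F$.

*Proof.* Sample $z\sim\mu$ and output a uniformly random cell of a fixed smallest filling $y$ of $z$. If $z=0$, output any cell. Let $w$ be the law of the output. If $\langle f,z\rangle=1$, then $\langle\delta f,y\rangle=1$, so some cell of $y$ lies in $\operatorname{supp}\delta f$. This proves the first inequality.

Since $d$ is invariant under $\operatorname{Aut}X$, the inequality survives averaging $w$ over that group. An invariant distribution gives each cell mass at most $1/(\rho|X(i+1)|)$, which proves the second inequality. ∎

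Corollary 2 follows from (B) by taking $\zeta(t)=\sigma t/(8q)$.

**Example.** Let $X_0$ be a finite connected complex and let $1\le i<\dim X_0$. Suppose its universal cover satisfies $H_i(\widetilde X_0;\mathbb F_2)=0$. Let $X_n$ be finite normal covers of $X_0$ whose injectivity radii tend to infinity.

The deck transformations give $\rho=1/|X_0(i+1)|$. For fixed $q$ and large $n$, each connected component of a cycle with at most $2q$ cells lifts to a cycle of $\widetilde X_0$. Up to deck transformations there are finitely many such lifts, and each bounds. So $F$ can be chosen independently of $n$.

Thus $\liminf\epsilon_i(X_n)>0$ if and only if, for large $n$, the spaces $B^i(X_n)$ have quantum testers with boundedly many queries and soundness bounded away from zero. Here the equivalence of [KL] holds for the original unweighted expansion, with no restriction on the tester.

## 5. Proof of Theorem 3

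Let $\mathcal F$ be the set of inputs at distance at least $\gamma$ from $C$. It is a union of cosets of $C$. An optimal algorithm, with $Q=Q_\gamma$ queries, therefore satisfies
$$\sqrt{\bar p(x)}-\sqrt{\bar p(0)}\ge\sqrt{2/3}-\sqrt{1/3}>1/\sqrt{18}\qquad(x\in\mathcal F).\tag{6}$$

**Part (a).** By (A) and (6), $\eta_\mu(x)\ge1/(36Q)$ on $\mathcal F$. Verify $40Q$ independent checks drawn from $\mu$. This takes at most $80Q^2$ queries and accepts every element of $C$. It accepts $x\in\mathcal F$ with probability at most $e^{-10/9}<1/3$. Optimality of the exponent is shown in Section 6.

**Part (c).** Apply Lemma 7 to the same $\mu$, with $F=2\beta Q$ and $\zeta(t)=\mathbf 1_{t\ge\gamma}/(36Q)$. This gives $h\ge\rho/(72\beta Q^2)$. The upper bound is amplitude amplification [BHMT] applied to the cocycle tester.

For part (b), let $C\le\mathbb F_2^n$ and $\chi_j(x)=(-1)^{x_j}$. For a distribution $w$ on $\widehat C\times[n]$, put
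$$\mathcal E_{w,x}(\phi)=\sum_{s,j}w(s,j)\bigl(\phi(s\chi_j)-\chi_j(x)\phi(s)\bigr)^2.$$
Let $\operatorname{cap}_w(x)$ be the minimum over real $\phi$ with $\phi(1)=1$. For $C=B^i$, the isomorphisms $\widehat C\cong C_i/Z_i\cong B_{i-1}$ identify this with the definition in Section 1.

**Part (b), lower bound.** The numbers $\sum_t\Pr[S_{t-1}=s,\ \alpha_t=\chi_j]$ have total at most $Q$. Choose a distribution $w$ such that each is at most $Qw(s,j)$.

Given $x\in\mathcal F$, let $\phi$ attain $\operatorname{cap}_w(x)$. Truncation to $[-1,1]$ is odd and 1-Lipschitz, so we may assume $|\phi|\le1$. Apply Lemma 4 with $\phi_t=\phi$ for all $t$. The trivial character contributes nothing to (4), so
$$\sum_t\|r_t\|^2\le Q\operatorname{cap}_w(x).$$
By (5) and (6), $Q^2\operatorname{cap}_w(x)\ge1/18$. Hence $Q^2\kappa_\gamma\ge1/18>1/25$.

**Part (b), upper bound.** We use a signed version of Belovs's electric-network walk [B]. The analysis follows the idea of the effective spectral gap lemma [LMRSS]. Compare also the optimality of learning graphs for certificate structures [BR].

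Choose $w$ with $\operatorname{cap}_w\ge\kappa':=\frac{24}{25}\kappa_\gamma$ on $\mathcal F$. Take a real space with an orthonormal basis consisting of a vector $o$ and two vectors $e^-_{s,j},e^+_{s,j}$ for each pair $(s,j)$. Define mutually orthogonal vectors
$$v_s=2\cdot\mathbf 1_{s=1}\,o+\sum_j\Bigl(\sqrt{w(s,j)}\,e^-_{s,j}+\sqrt{w(s\chi_j,j)}\,e^+_{s\chi_j,j}\Bigr).$$
Let $\mathcal V$ be their span, and let $\mathcal R$ be the reflection with fixed space $\mathcal V$.

Let $\mathcal R_x$ fix $o$ and send $e^\pm_{s,j}$ to $\chi_j(x)e^\mp_{s,j}$. This reflection costs one query. Put
$$W=\mathcal R\mathcal R_x,\qquad q=\lceil5/\sqrt{\kappa_\gamma}\rceil,\qquad 
M=\frac1{2q}\sum_{k=0}^{q-1}W^k(I+W).$$
Then $M=\sum_{k=0}^q\pi_kW^k$ for a probability vector $\pi$.

The algorithm prepares a control register in the state $\sum_k\sqrt{\pi_k}\,|k\rangle$ and applies $W^k$ to $o$, controlled on $k$. It accepts if a measurement finds the control register in its initial state. This uses $q$ queries and accepts with probability $\|Mo\|^2$.

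Suppose $x\in C$. Both reflections fix $u=\sum_s s(x)v_s$. We have $\|u\|^2=6$ and $\langle u,Mo\rangle=\langle u,o\rangle=2$. So $\|Mo\|^2\ge2/3$.

Suppose $x\in\mathcal F$. Let $P$ be the projection onto the $(-1)$-eigenspace of $\mathcal R_x$. For $y=\sum_s\phi(s)v_s$ we have $\|Py\|^2=\mathcal E_{w,x}(\phi)/2$, and so
$$\langle o,y\rangle^2=4\phi(1)^2\le\frac8{\kappa'}\|Py\|^2.$$
The functional $Py\mapsto\langle o,y\rangle$ is therefore well defined on $P\mathcal V$. It is represented by a vector $\xi\in P\mathcal V$ with $\|\xi\|^2\le8/\kappa'$.

Now $\mathcal R_x\xi=-\xi$ and $o-\xi\perp\mathcal V$. Hence $W(o+\xi)=-o+\xi$, that is, $(I+W)o=(I-W)\xi$. It follows that $Mo=(I-W^q)\xi/(2q)$, and
$$\|Mo\|^2\le\frac8{\kappa'q^2}\le\frac13.\qquad∎$$

## 6. Sharpness

**The cell size.** Let $X$ be the cycle graph with $2q$ edges, where $q\ge2$. Then $B^1$ is the even-weight code, which $q$ quantum queries decide exactly. The only nonzero cycle has $2q$ edges. Thus
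$$\epsilon_1^{(2q-1)}(X)=0,\qquad \sigma_q=\epsilon_1^{(2q)}(X)=2q.$$

**The factor in (A).** Let $i=0$ and let $X$ have $n$ vertices, so that $B^0$ consists of the two constant functions. Apply $q$ Grover iterations [BHMT] to the uniform state. Reject if a measurement finds the result orthogonal to the uniform state.

Then $\bar p(0)=0$. For each vertex $v$, with $q$ fixed and $n\to\infty$,
$$\bar p(\mathbf 1_v)=\sin^2\bigl(2q\arcsin n^{-1/2}\bigr)=\frac{4q^2-o(1)}{n}.$$
Every $2q$-completion $\mu$ has a vertex $v$ with $\|\delta\mathbf 1_v\|_\mu\le2q/n$. So the factor $2q$ in (A) cannot be replaced by any smaller number.

**The exponent in Theorem 3(a).** Fix $i$, and let $X$ be a complete $(i+1)$-dimensional complex. Put $n=|X(i)|$ and $\gamma=1/n$. By the Meshulam–Wallach–Gromov theorem (see [KL, Theorem 2]), $\epsilon_i(X)\ge1$. Amplitude amplification then gives $Q_\gamma=O(\sqrt n)$. A classical algorithm must distinguish $0$ from the indicator of a random cell, which takes $\Omega(n)$ queries.

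## 7. Non-abelian coefficients

Let $G$ be any finite group and let $V=X(0)$. A 1-cochain assigns $f(u,v)=f(v,u)^{-1}\in G$ to each oriented edge. A query accesses one such value, in superposition. The group $G^V$ acts by
$$f^g(u,v)=g(u)^{-1}f(u,v)g(v).$$
The coboundaries are the orbit of the trivial cochain $\mathbf 1$. They need not form a group, so Section 2 does not apply.

An $m$-completion is now a distribution on closed walks of length at most $m$. We let $\|\delta f\|_\mu$ be the probability that the product of $f$ along the walk is nontrivial. Define $\epsilon_1^{(m)}(X;G)$ as before. Let $\bar p(f)$ be the average rejection probability on the orbit of $f$.

**Theorem 8.** For every $q$-query quantum algorithm there is a random subgraph $H$ with at most $8q^2$ edges such that, for all $f$,
$$\sqrt{\bar p(f)}\le\sqrt{\bar p(\mathbf 1)}+2q\sqrt{\Pr[f|_H\text{ is not a coboundary}]}.$$
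Consequently,
$$\epsilon_1^{(q)}(X;G)\le\sigma_q\le32q^4\,\epsilon_1^{(8q^2)}(X;G),\qquad R_\gamma\le640\,Q_\gamma^4.$$

These bounds are independent of $X$ and $G$. I do not know whether their exponents are optimal.

*Proof.* Work in $L^2(G^V)$ with the uniform probability measure. Let $E_v$ average over the coordinate $v$. The Efron–Stein projections
$$D_T=\prod_{v\in T}(I-E_v)\prod_{v\notin T}E_v\qquad(T\subseteq V)$$
are mutually orthogonal and sum to $I$. For $k\in G^V$, put $(L_k\varphi)(g)=\varphi(kg)$. The unitary $L_k$ commutes with $D_T$, and $L_kD_T$ depends only on $k|_T$.

Let $\mathcal A_t$ be the span of all functions of $g$ that depend only on $\mathbf 1^g|_S$ for some set $S$ of at most $t$ edges. Then $D_T\mathcal A_t=0$ whenever $|T|>2t$.

*Step 1: local trivializations.* For each $T$, form an auxiliary graph by joining two vertices of $T$ if their distance in $X$ is at most $q$. Call its components *clusters*, and fix a spanning forest. For each forest edge, fix a path of length at most $q$ in $X$ joining its ends. Let $\Gamma_T$ be the union of these paths. These choices do not depend on $f$.

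Given $f$, choose $k_T\in G^V$ so that, for each forest edge $uv$, the product of $f$ along its path is $k_T(u)^{-1}k_T(v)$. This is possible because a forest has no cycles. We claim that
$$f=\mathbf 1^k\text{ on }\Gamma_T\quad\Longrightarrow\quad L_{k_T}D_T\varphi=L_kD_T\varphi\quad\text{for all }\varphi\in\mathcal A_q.\tag{7}$$

The hypothesis implies that $k_Tk^{-1}$ is constant on each cluster. By linearity, assume that $\varphi$ depends only on $\mathbf 1^g|_S$, with $|S|\le q$. Each component of the graph $(V,S)$ meets at most one cluster. So some $h\in G^V$ is constant on these components and satisfies $hk=k_T$ on $T$. Since $\mathbf 1^{hg}|_S=\mathbf 1^g|_S$ for every $g$, we have $L_{hk}\varphi=L_k\varphi$. Applying $D_T$ proves (7).

Define the unitary $\Lambda=\sum_TL_{k_T}D_T$. It fixes constant functions. On $L^2(G^V;\mathcal H)$, it commutes with all operators that act only on $\mathcal H$.

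*Step 2: one query.* Let $\psi_t^f(g)$ be the state of the algorithm after $t$ steps on input $f^g$. Then
$$\bar p(f)=\|\Pi\psi_q^f\|^2,\qquad \psi_t^{\mathbf 1}\in\mathcal A_t\otimes\mathcal H.$$
Write $\psi_t^f=U_tO^f\psi_{t-1}^f$, where $O^f$ applies the query to $f^g$ at the point $g$. Let $P_e$ be the projection onto the part of $\mathcal H$ that queries the edge $e$. The query preserves this part, and its action there depends only on $f^g(e)$.

For an edge $e$ and a set $T\subseteq V\setminus e$, put
$$P_{e,T}=P_e\sum_{J\subseteq e}D_{T\cup J},\qquad H_{e,T}=e\cup\bigcup_{J\subseteq e}\Gamma_{T\cup J}.$$
The $P_{e,T}$ are mutually orthogonal projections with sum $I$. They commute with $\Lambda$. They also commute with $O^f$ and $O^{\mathbf 1}$, because $\sum_JD_{T\cup J}$ acts only on coordinates outside $e$.

Suppose $f=\mathbf 1^k$ on $H_{e,T}$ for some $k$, and let $\psi=\psi_{t-1}^{\mathbf 1}$ with $t\le q$. By (7), $\Lambda$ agrees with $L_k$ on both $P_{e,T}\psi$ and $P_{e,T}O^{\mathbf 1}\psi$. Since $f^g(e)=\mathbf 1^{kg}(e)$, we also have $O^fL_k=L_kO^{\mathbf 1}$ on the range of $P_e$. Therefore
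$$(O^f\Lambda-\Lambda O^{\mathbf 1})P_{e,T}\psi=0.$$

On every other block, $O^f\Lambda-\Lambda O^{\mathbf 1}$ has norm at most $2$. Sample $(e,T)$ with probability $\|P_{e,T}\psi_{t-1}^{\mathbf 1}\|^2$, and let $\eta_t$ be the probability that $f$ is not a coboundary on $H_{e,T}$. Orthogonality of the blocks gives
$$\|(O^f\Lambda-\Lambda O^{\mathbf 1})\psi_{t-1}^{\mathbf 1}\|\le2\sqrt{\eta_t}.$$

*Step 3: summation.* Choose $t$ uniformly from $\{1,\dots,q\}$, sample $(e,T)$ as above, and put $H=H_{e,T}$. The law of $H$ does not depend on $f$. Since $|T|\le2q-2$, the graph $H$ has at most $1+4q(2q-1)\le8q^2$ edges.

Telescoping and Cauchy–Schwarz give
$$\|\psi_q^f-\Lambda\psi_q^{\mathbf 1}\|\le2\sum_t\sqrt{\eta_t}\le2q\sqrt{\Pr[f|_H\text{ is not a coboundary}]}.$$
Since $\|\Pi\Lambda\psi_q^{\mathbf 1}\|^2=\bar p(\mathbf 1)$, the first assertion follows.

Fix a spanning forest of each $H$. If $f|_H$ is not a coboundary, then $f$ has nontrivial product along some fundamental cycle. There are at most $8q^2$ such cycles, each of length at most $8q^2$. Choose one uniformly, or the trivial walk if there are none. For a one-sided tester of soundness $\sigma$, this completion has expansion at least $\sigma/(4q^2\cdot8q^2)$. The lower bound on $\sigma_q$ comes from reading a sampled closed walk classically.

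Finally, for a bounded-error algorithm with $Q$ queries, the estimate (6) shows that $H$ detects each far cochain with probability at least $1/(72Q^2)$. Reading $80Q^2$ independent copies of $H$ gives $R_\gamma\le640Q_\gamma^4$. ∎
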